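\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\te}{\widetilde{\varepsilon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}

\title[Nonlinear elastic parameters from progressing waves]{Determination of the nonlinear parameters in an elastic wave equation by progressing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Uhlmann and Zhai that boundary measurements determine the coefficients of a nonlinear elastic wave equation. We show that, once the linear coefficients are known, the three nonlinear ones are determined with no geometric assumption on the wave speeds. The proof uses second order linearization, real geometric optics along shortest paths to the boundary, and Gronwall's inequality.
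\end{abstract}
\maketitle

\section{Introduction}

Small displacements $u$ of an isotropic elastic body, occupying a bounded smooth domain $\Omega\subset\R^3$, are governed by the problem
\begin{equation}\label{nonlinear}
\begin{split}
&\rho\,\partial_t^2u-\nabla\cdot S(x,u)=0\quad\text{in }(0,T)\times\Omega,\\
&u=f\quad\text{on }(0,T)\times\partial\Omega,\qquad u=\partial_tu=0\quad\text{at }t=0.
\end{split}
\end{equation}
Write $(\nabla u)_{ij}=\partial_ju_i$, $(\nabla\cdot S)_i=\sum_j\partial_jS_{ij}$, $A:B=\sum_{i,j}A_{ij}B_{ij}$ and $|A|^2=A:A$. The linearized strain, the strain and the linearized stress are
\[
\te=\tfrac12(\nabla u+\nabla u^T),\qquad \varepsilon=\te+\tfrac12\nabla u^T\nabla u,\qquad S^L(u)=\lambda(\tr\te)I+2\mu\te .
\]
In the five constant model \cite{LL,dHUW,UZ1} the stress is
\begin{equation}\label{stress}
\begin{split}
S={}&\lambda(\tr\varepsilon)I+2\mu\varepsilon+\nabla u\,S^L(u)\\
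&+\mathscr{A}\te^{\,2}+\mathscr{B}\big(2(\tr\te)\te+|\te|^2I\big)+\mathscr{C}(\tr\te)^2I+\mathcal{O}(|\nabla u|^3),
\end{split}
\end{equation}
where the last term is a smooth function of $(x,\nabla u)$ and need not be known. We suppose that $\lambda,\mu,\rho,\mathscr{A},\mathscr{B},\mathscr{C}\in C^\infty(\overline\Omega)$ and
\begin{equation}\label{positive}
\rho>0,\qquad\mu>0,\qquad3\lambda+2\mu>0.
\end{equation}

The inverse problem asks for these six functions, given the \textit{displacement-to-traction map}
\[
\Lambda:f\mapsto S(x,u)\nu|_{(0,T)\times\partial\Omega},
\]
with $\nu$ the outer unit normal. As in \cite{UZ1}, this map is defined by the small data theory for \eqref{nonlinear}. Combined with Sobolev embedding, that theory gives the following.

\begin{proposition}[{\cite[Theorem 2]{dHUW}}]\label{wellposed}
Let $f\in C^\infty([0,T]\times\partial\Omega)$ vanish near $t=0$. For small $|\epsilon|$, problem \eqref{nonlinear} with boundary value $\epsilon f$ has a unique solution $u_\epsilon$, and $\|u_\epsilon\|_{C^4([0,T]\times\overline\Omega)}=\mathcal{O}(\epsilon)$.
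\end{proposition}

Replacing $S$ by $S^L$ gives the linear elastic wave equation
\[
Lu:=\rho\,\partial_t^2u-\nabla\cdot S^L(u)=0
\]
and its boundary map $\Lambda^{lin}$. Its two wave speeds and their metrics are
\[
c_P=\sqrt{(\lambda+2\mu)/\rho}\;>\;c_S=\sqrt{\mu/\rho},\qquad g_\bullet=c_\bullet^{-2}\mathrm{d}x^2,\quad\bullet=P,S.
\]
Let $d_\bullet(x,\partial\Omega)$ be the $g_\bullet$-distance from $x$ to the boundary, and $\diam_\bullet(\Omega)$ the supremum of the lengths of the $g_\bullet$-geodesics in $\Omega$.

For a strictly convex boundary, $\Lambda^{lin}$ determines both speeds if there are no conjugate points \cite{R1}, or if the foliation condition holds, that is, if $\Omega$ is foliated by strictly convex hypersurfaces \cite{SUV}. The density is treated in \cite{R2,Bh}. The recovery of the nonlinear parameters was begun by de Hoop, Uhlmann and Wang \cite{dHUW}, who obtained $\mathscr{A}$ and $\mathscr{B}$ from the interaction of distorted plane waves. Uhlmann and Zhai then proved the following.

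\begin{theorem}[{\cite[Theorem 1]{UZ1}}]\label{UZ}
Let $T>2\max\{\diam_S(\Omega),\diam_P(\Omega)\}$ and let $\partial\Omega$ be strictly convex for $g_P$ and $g_S$. Suppose that these metrics have no conjugate points, or that they satisfy the foliation condition. If $\lambda,\mu,\rho$ are determined by $\Lambda^{lin}$, then all of $\lambda,\mu,\rho,\mathscr{A},\mathscr{B},\mathscr{C}$ are determined in $\overline\Omega$ by $\Lambda$.
\end{theorem}

Their proof constructs elastic Gaussian beams of high order. It finds $\mathscr{A}$ and $\mathscr{B}$ by applying stationary phase to three resonant beams. It finds $\mathscr{C}$ by inverting the Jacobi weighted ray transform of \cite{FO}. The foliation case needs in addition layer stripping or the inversion theorem of \cite{PSUZ}. Two sequels, also based on Gaussian beams, use the nonlinearity to recover the density \cite{UZ2} and non-trapping wave speeds \cite{UZ3}.

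We deduce Theorem \ref{UZ} from a stronger statement, which is the main theorem of this article.

\begin{theorem}\label{main}
Let $\Omega$ be any bounded smooth domain and let $T>0$. Suppose that two media have the same $\lambda,\mu,\rho$ and the same map $\Lambda$. Then their parameters $\mathscr{A},\mathscr{B},\mathscr{C}$ agree at every $x\in\overline\Omega$ such that
\begin{equation}\label{time}
d_P(x,\partial\Omega)+d_S(x,\partial\Omega)<T.
\end{equation}
\end{theorem}

\begin{remark}
In Theorem \ref{UZ} the geometric hypotheses are therefore relevant only to the linear problem. Theorem \ref{main} also completes \cite[Theorem 1]{UZ3}. For non-trapping speeds, a convex boundary, $T$ as in Theorem \ref{UZ} and $\lambda+3\mu+\mathscr{A}+2\mathscr{B}\ne0$, that result determines $\lambda,\mu,\rho,\mathscr{A},\mathscr{B}$ in $\overline\Omega$, but $\mathscr{C}$ only in the closure of $\{\nabla(\mu^2/\rho)\neq0\}$. Theorem \ref{main} then gives $\mathscr{C}$ everywhere.
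\end{remark}

The idea is to send a short pulse along a shortest path from the boundary. The quadratic stress it produces acts as a point source moving with the pulse. A second pulse, run backward in time, crosses this source and reads off its strength, up to an error that involves only earlier points of the path. Gronwall's inequality removes the error. Shortest paths carry no caustics, and by finite speed of propagation it does not matter what the pulses do further on. One argument serves for all three parameters, and it needs no Gaussian beams, resonance conditions, stationary phase or ray transforms.

Several ingredients come from earlier work. Higher order linearization goes back to \cite{KLU}, and the identity \eqref{identity} below is a form of the one in \cite{UZ1}. The progressing wave expansion is the classical ray series of Karal and Keller \cite{KK}. Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT} paired powers of a concentrated pulse with an auxiliary backward wave, and so obtained the Radon transform of a coefficient in a semilinear equation. The low frequency wave generated by a quadratic nonlinearity is known in acoustics \cite{W} and is analyzed in \cite{SBS}. Working along shortest paths to the boundary is familiar from the boundary control method \cite{KKL}, and Volterra inequalities from one-dimensional inverse problems \cite{Ro}.

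Section \ref{linearization} derives the integral identity. Section \ref{waves} constructs the pulses, for \textit{P}- and \textit{S}-waves at once. Both theorems are proved in Section \ref{proof}.

\section{Second-order linearization}\label{linearization}

Extend $\lambda,\mu,\rho$ smoothly to $\R^3$, so that \eqref{positive} holds and they are constant outside a compact set. The metrics $g_\bullet$ are then complete, and their distance functions satisfy $d_P\le d_S$. We call a function $\psi$ on $\R^3$ \textit{$P$-Lipschitz} if $|\psi(x)-\psi(y)|\le d_P(x,y)$ for all $x,y$.

We use two standard facts about the solution $R$ of
\begin{equation}\label{source}
LR=F\ \text{ in }\Omega,\qquad R=0\ \text{ on }\partial\Omega,\qquad R=0\ \text{ for }t\le0,
\end{equation}
where $F$ vanishes for $t$ less than some positive number. The solution is smooth if $F$ is. First, for each $T'>0$,
\begin{equation}\label{energy}
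\|\nabla R\|_{L^\infty((0,T')\times\Omega)}\le C\|F\|_{H^2((0,T')\times\Omega)}.
\end{equation}
Indeed, the energy inequality bounds $\partial_t^2R(t)$ in $H^1(\Omega)$, and elliptic regularity then bounds $R(t)$ in $H^3(\Omega)\subset C^1(\overline\Omega)$. Second, if $F$ is smooth and $\psi$ is $P$-Lipschitz, then
\begin{equation}\label{speed}
F=0\ \text{ on }\{t\le\psi(x)\}\quad\Longrightarrow\quad R=0\ \text{ on }\{t\le\psi(x)\}.
\end{equation}
Indeed, the energy density $w=\frac12(\rho|\partial_tR|^2+S^L(R):\te(R))$ satisfies $|S^L(R)\partial_tR|\le c_Pw$ by the Cauchy--Schwarz inequality. As $c_P|\nabla\psi|\le1$, the integral $\int_\Omega(\psi-t)_+w\dd x$ is nonincreasing in $t$, so it stays zero.

Now let $u$ and $v$ be smooth solutions of $Lu=Lv=0$ on $[0,T]\times\overline\Omega$, with $u=0$ near $t=0$ and $v=0$ near $t=T$. Let $f$ be the boundary value of $u$, and take $u_\epsilon$ from Proposition \ref{wellposed}. The difference $u_\epsilon-\epsilon u$ solves \eqref{source} with $F=\nabla\cdot(S-S^L)(u_\epsilon)$, which is $\mathcal{O}(\epsilon^2)$ in $H^2$. By \eqref{energy},
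\[
\nabla u_\epsilon=\epsilon\nabla u+\mathcal{O}(\epsilon^2)\quad\text{uniformly}.
\]
In particular $\epsilon^{-1}\Lambda(\epsilon f)\to\Lambda^{lin}f$, so $\Lambda$ determines $\Lambda^{lin}$. Multiplying \eqref{nonlinear} by $v$ and integrating by parts gives
\[
\begin{split}
\int_0^T\!\!\int_{\partial\Omega}\big(\Lambda(\epsilon f)\cdot v-\epsilon f\cdot S^L(v)\nu\big)
&=\int_0^T\!\!\int_\Omega(S-S^L)(u_\epsilon):\nabla v\\
&=\epsilon^2\int_0^T\!\!\int_\Omega Q(x,\nabla u):\nabla v+\mathcal{O}(\epsilon^3),
\end{split}
\]
where $Q$ is the quadratic part of \eqref{stress}.

For the two media of Theorem \ref{main} the left sides are equal. Let $\delta\mathscr{A},\delta\mathscr{B},\delta\mathscr{C}$ be the differences of their nonlinear parameters, and for a symmetric matrix $E$ put
\[
N(x,E)=\delta\mathscr{A}\,E^2+\delta\mathscr{B}\big(2(\tr E)E+|E|^2I\big)+\delta\mathscr{C}\,(\tr E)^2I.
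\]
The two quadratic parts differ by the symmetric matrix $N(x,\te(u))$. Hence, for all $u$ and $v$ as above,
\begin{equation}\label{identity}
\int_0^T\!\!\int_\Omega N(x,\te(u)):\te(v)\dd x\dd t=0.
\end{equation}

\section{Progressing wave solutions}\label{waves}

\subsection{Construction of the phase}
By a \textit{$\bullet$-ray}, $\bullet=P$ or $S$, we mean a unit speed $g_\bullet$-geodesic $\gamma:[0,\ell]\to\R^3$ that starts at a point $z\notin\overline\Omega$ and remains minimizing a little beyond $\ell$. The elementary facts about cut points used here are in \cite[Chapter 13]{dC}. If $\Theta$ is a small disc around $\theta_0=\dot\gamma(0)$ in the unit sphere at $z$, then $(r,\theta)$ are coordinates on the tube
\[
\mathcal{V}=\{\exp_z(r\theta):0<r\le\ell,\ \theta\in\Theta\}.
\]
Our phase is $\varphi=d_\bullet(z,\cdot)$. On $\mathcal{V}$ it equals $r$, and its Euclidean gradient $\xi=\nabla\varphi$ satisfies
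\[
|\xi|=c_\bullet^{-1},\qquad\partial_r=c_\bullet^2\,\xi\cdot\nabla.
\]

\begin{lemma}\label{rays}
Let $x\in\overline\Omega$ and $\eta>0$. Consider the $\bullet$-rays with $\gamma(t_0)=x$ for some $t_0<\min\{\ell,\,d_\bullet(x,\partial\Omega)+\eta\}$.
\begin{enumerate}
\item[(a)] The set of their directions at $x$ has nonempty interior in the sphere.
\item[(b)] If $x\in\Omega$, then for one of them there is $t_-$ such that $\gamma(t)\notin\overline\Omega$ for $t<t_-$ and $\gamma(t)\in\Omega$ for $t_-<t\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d_\bullet(x,\partial\Omega)$. A shortest geodesic from $x$ to $\partial\Omega$ stays in $\Omega$ until it meets the boundary orthogonally; if $d=0$, use the outer normal at $x$. Prolong it by a small length $2\delta<\eta$. The new part lies outside $\overline\Omega$ and ends at distance $2\delta$ from $\partial\Omega$. Every path from $x$ to this endpoint meets $\partial\Omega$, and so has length at least $d+2\delta$. The prolonged geodesic is thus minimizing, and its point $z$ at distance $d+\delta$ from $x$ is not a cut point of $x$.

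The cut locus is closed, and being a cut point is a symmetric relation. So for all $z'$ near $z$ the shortest geodesic from $z'$ to $x$ remains minimizing a little beyond $x$. This gives (a), because $\exp_x$ is a diffeomorphism off the cut locus. The choice $z'=z$ gives (b).
\end{proof}

\subsection{Construction of the amplitudes}
Fix a $\bullet$-ray. The spatial part of $L$ is $-\mu\Delta-(\lambda+\mu)\nabla(\nabla\cdot\,)$ plus first order terms. So for a vector field $\ba(x)$ on $\mathcal{V}$ and a function $G$ of one variable,
\begin{equation}\label{expand}
L\big(\ba\,G(t-\varphi)\big)=(p\ba)\,G''+(\mathcal{T}\ba)\,G'+(L\ba)\,G,
\end{equation}
where
\[
\begin{split}
p&=(\rho-\mu|\xi|^2)I-(\lambda+\mu)\,\xi\otimes\xi,\\
\mathcal{T}\ba&=2\mu(\xi\cdot\nabla)\ba+(\lambda+\mu)\big((\nabla\cdot\ba)\xi+\nabla(\xi\cdot\ba)\big)+\cdots.
\end{split}
\]
Here and below, dots stand for a smooth matrix times $\ba$.

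Let $\Pi$ be the orthogonal projection onto $\R\xi$ if $\bullet=P$, and onto $\xi^\perp$ if $\bullet=S$. Since $|\xi|=c_\bullet^{-1}$, we have $p=\pm(\lambda+\mu)|\xi|^2(I-\Pi)$, where $\lambda+\mu>0$. Moreover
\begin{equation}\label{transport}
\Pi\mathcal{T}\ba=2\rho\,\Pi\,\partial_r\ba+\cdots\qquad\text{if }\Pi\ba=\ba.
\end{equation}
For $\bullet=S$ this holds because $\xi\cdot\ba=0$ and $\Pi\xi=0$. For $\bullet=P$ write $\ba=\alpha\xi$. Each of $\Pi(\xi\cdot\nabla)\ba$, $(\nabla\cdot\ba)\xi$ and $\Pi\nabla(\xi\cdot\ba)$ equals $(\xi\cdot\nabla\alpha)\xi+\cdots$, and their coefficients add up to $2(\lambda+2\mu)=2\rho c_P^2$.

By \eqref{transport}, in a smooth frame of the range of $\Pi$, the operator $\Pi\mathcal{T}$ is a linear ordinary differential operator in $r$ with invertible leading coefficient. Fix a nowhere vanishing solution $\mathbf{e}=\Pi\mathbf{e}$ of $\Pi\mathcal{T}\mathbf{e}=0$ on $\mathcal{V}$, and put
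\[
M=\tfrac12(\mathbf{e}\otimes\xi+\xi\otimes\mathbf{e}).
\]

Given $\beta\in C_c^\infty(\Theta)$, let $\ba_{-2}=\ba_{-1}=0$ and $\ba_0=-\beta(\theta)\mathbf{e}$. Then $p\ba_0=0$ and $\Pi\mathcal{T}\ba_0=0$. We choose $\ba_1,\ba_2,\ba_3$ successively so that
\begin{equation}\label{recursion}
p\ba_k+\mathcal{T}\ba_{k-1}+L\ba_{k-2}=0,\qquad k=0,1,2,3.
\end{equation}
If $\Pi(\mathcal{T}\ba_{k-1}+L\ba_{k-2})=0$, then \eqref{recursion} is solvable and determines $(I-\Pi)\ba_k$. We then find $\Pi\ba_k$, vanishing at $r=\ell$, from the ordinary differential equation $\Pi(\mathcal{T}\ba_k+L\ba_{k-1})=0$, and the induction continues. All the $\ba_k$ vanish for $\theta\notin\operatorname{supp}\beta$.

\subsection{Construction of the pulses}
Fix $q\in C_c^\infty((0,1))$ with $q\ge0$ and $\int q=1$. We extend $\beta M$ by zero outside $\mathcal{V}$.

\begin{lemma}\label{pulse}
Let $\gamma$ be a $\bullet$-ray, let $\psi\ge0$ be $P$-Lipschitz, and let $s_0<\ell+\psi(\gamma(\ell))$. If $\Theta$ is small enough, then for each $\beta\in C_c^\infty(\Theta)$ there are solutions $u_h\in C^\infty(\R\times\overline\Omega)$, $0<h<1$, of $Lu_h=0$ such that
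\begin{enumerate}
\item[(i)] $u_h=0$ for $t\le d_P(z,x)$;
\item[(ii)] $\te(u_h)=\beta M\,q\big((t-\varphi)/h\big)+\mathcal{O}(h)$ uniformly on $\{t+\psi(x)<s_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Theta$ and $\delta>0$ so small that $\varphi+\psi>s_0$ on the end $\mathcal{E}=\mathcal{V}\cap\{r\ge\ell-\delta\}$ of the tube. Let $\chi(r)$ be smooth, equal to $1$ for $r\le\ell-\delta$ and to $0$ near $\ell$. Put $q_0(s)=q(s/h)$ and $q_{k+1}(s)=\int_{-\infty}^sq_k$. For $k\ge1$ we have $q_k=\mathcal{O}(h)$ on bounded intervals. The function
\[
U=\chi\sum_{k=0}^3\ba_k\,q_{k+1}(t-\varphi),
\]
extended by zero, is smooth on $\R\times\overline\Omega$ because $z\notin\overline\Omega$. By \eqref{expand} and \eqref{recursion}, $LU=F_1+F_2$, where
\[
F_1=\chi\big((\mathcal{T}\ba_3+L\ba_2)\,q_3(t-\varphi)+(L\ba_3)\,q_4(t-\varphi)\big)
\]
and $F_2$ collects the terms with derivatives of $\chi$. Let $R_j$ solve \eqref{source} with $F=F_j$, and set $u_h=U-R_1-R_2$.

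The functions $U,F_1,F_2$ vanish for $t\le\varphi(x)$, and $\varphi\ge d_P(z,\cdot)$. So (i) follows from \eqref{speed}.

Next we restrict to $\{t+\psi(x)<s_0\}$. The source $F_2$ is nonzero only where $x\in\mathcal{E}$ and $t>\varphi(x)$, and there $t+\psi(x)>s_0$. Hence $R_2=0$ on our set, by \eqref{speed} applied to $s_0-\psi$. Derivatives of $F_1$ of order at most two involve only $q_1,\dots,q_4$, so $\nabla R_1=\mathcal{O}(h)$ by \eqref{energy}. Finally $\te(U)=\chi\beta M\,q_0(t-\varphi)+\mathcal{O}(h)$. The factor $\chi$ can be dropped, since on our set $x\in\mathcal{E}$ forces $t<\varphi(x)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Fix $x_0\in\Omega$ satisfying \eqref{time}, and $\eta>0$ with $d_P(x_0,\partial\Omega)+d_S(x_0,\partial\Omega)+2\eta<T$. For $\bullet=P$ or $S$, let $\gamma$ be the $\bullet$-ray of Lemma \ref{rays}(b), with $\gamma(t_0)=x_0$. In both cases
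\begin{equation}\label{budget}
t_0+d_P(x_0,\partial\Omega)+\eta<T.
\end{equation}
Write $\mathrm{d}x=J(r,\theta)\dd r\dd\theta$ on its tube, with $J>0$, and define a continuous symmetric matrix by
\[
\sigma(t)=J(t,\theta_0)\,N\big(\gamma(t),M(\gamma(t))\big),\qquad t_-\le t\le\ell.
\]
This is the strength of the moving source. We will show that $\sigma(t_0)=0$.

\subsection{Reduction to a single ray}

\begin{lemma}\label{single}
Let $\psi\ge0$ be $P$-Lipschitz and let $s_0<\min\{T,\ \ell+\psi(\gamma(\ell))\}$. If $v\in C^\infty(\R\times\overline\Omega)$ solves $Lv=0$ and vanishes for $t+\psi(x)\ge s_0$, then
\[
\int_{t_-}^\ell\sigma(t):\te(v)(t,\gamma(t))\dd t=0.
\]
\end{lemma}

\begin{proof}
Take $u_h$ from Lemma \ref{pulse} and put $u=h^{-1/2}u_h$. Then $u$ vanishes near $t=0$ and $v$ vanishes near $t=T$, so \eqref{identity} applies. Since $N$ is quadratic, wherever $\te(v)\ne0$ we have
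\[
N(x,\te(u))=\frac1h\,q\Big(\frac{t-\varphi}{h}\Big)^2\beta^2N(x,M)+\mathcal{O}\Big(q\Big(\frac{t-\varphi}{h}\Big)+h\Big).
\]
The error has integral $\mathcal{O}(h)$. Integrating first in $t$ and letting $h\to0$, we get
\[
\int_{\Omega\cap\mathcal{V}}\beta^2\,N(x,M):\te(v)(\varphi(x),x)\dd x=0.
\]
In polar coordinates this reads $\int_\Theta\beta^2K\dd\theta=0$, where $K(\theta)$ is the integral of $J\,N(x,M):\te(v)(r,x)$ over those $r\in(0,\ell)$ for which $x=\exp_z(r\theta)$ lies in $\Omega$. The ray $\gamma$ meets $\partial\Omega$ only at $t_-$, so $K$ is continuous at $\theta_0$ by dominated convergence. Since $\beta$ is arbitrary, $K(\theta_0)=0$.
\end{proof}

\subsection{Pointwise recovery along the ray}

\begin{proposition}\label{pointwise}
For both $\bullet=P$ and $\bullet=S$ we have $N(x_0,M(x_0))=0$.
\end{proposition}

\begin{proof}
Suppose that $\sigma(t_0)\ne0$. Let $t_*=\inf\{t\ge t_-:\sigma(t)\ne0\}\le t_0$ and $x_*=\gamma(t_*)$. Take a $P$-ray $\gamma'$ through $x_*$ as in Lemma \ref{rays}(a), whose direction at $x_*$ is not opposite to that of $\gamma$. Objects attached to $\gamma'$ carry a prime. Put
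\[
\psi=d_P(z',\cdot),\qquad s(t)=t+\psi(\gamma(t)).
\]
The function $s$ is nondecreasing, because $\psi$ is $P$-Lipschitz and $d_P\le d_\bullet$. It is smooth near $t_*$, and
\[
\dot s(t_*)=1+\frac{c_\bullet(x_*)}{c_P(x_*)}\cos\angle(\dot\gamma,\dot\gamma')>0 .
\]
Hence $s(t_*)<s(\ell)$. Also, since $d_P(x_*,x_0)\le t_0-t_*$, \eqref{budget} gives
\[
s(t_*)<t_*+d_P(x_*,\partial\Omega)+\eta\le t_0+d_P(x_0,\partial\Omega)+\eta<T.
\]

Choose $s_0'$ with $\psi(x_*)<s_0'<\ell'$. Apply Lemma \ref{pulse} to $\gamma'$, with the zero function as the $P$-Lipschitz function, with the number $s_0'$, and with $\beta'=1$ near $\theta_0'$. This gives pulses $u_h'$ for which (ii) holds when $t<s_0'$. For $\tau>t_*$ close to $t_*$, consider the backward solution
\[
v(t,x)=h^{-1}u_h'\big(s(\tau)-t,\,x\big).
\]
By (i) it vanishes for $t+\psi(x)\ge s(\tau)$. Since $s(\tau)<\min\{T,s(\ell)\}$, Lemma \ref{single} applies with $s_0=s(\tau)$.

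The integrand in Lemma \ref{single} vanishes for $t<t_*$, where $\sigma=0$, and for $t\ge\tau$, where $s(t)\ge s(\tau)$. For $t_*\le t\le\tau$ the point $\gamma(t)$ is close to $x_*$, and $s(\tau)-t$ is close to $\psi(x_*)<s_0'$. So (ii) gives
\[
\te(v)(t,\gamma(t))=M'(\gamma(t))\,\frac1h\,q\Big(\frac{s(\tau)-s(t)}{h}\Big)+\mathcal{O}(1),
\]
uniformly in $h$, $t$ and $\tau$. Therefore
\[
\bigg|\int_{t_*}^\tau\sigma(t):M'(\gamma(t))\,\frac1h\,q\Big(\frac{s(\tau)-s(t)}{h}\Big)\dd t\bigg|\le C\int_{t_*}^\tau|\sigma(t)|\dd t.
\]
As $h\to0$ the left side tends to $|\sigma(\tau):M'(\gamma(\tau))|/\dot s(\tau)$. With a new constant, for all $\tau>t_*$ close to $t_*$,
\begin{equation}\label{volterra}
|\sigma(\tau):M'(\gamma(\tau))|\le C\int_{t_*}^\tau|\sigma(t)|\dd t.
\end{equation}

Now $M'(x_*)$ is a nonzero multiple of $\omega\otimes\omega$, where $\omega$ is the direction of $\gamma'$ at $x_*$. By Lemma \ref{rays}(a), $\omega$ may range over an open subset of the sphere. A quadratic form that vanishes on such a set is zero, so these matrices span the symmetric $3\times3$ matrices. Pick six rays $\gamma'$ for which they form a basis. The six matrices $M'(\gamma(\tau))$ remain a basis for $\tau$ near $t_*$, and \eqref{volterra} yields
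\[
|\sigma(\tau)|\le C\int_{t_*}^\tau|\sigma(t)|\dd t.
\]
By Gronwall's inequality $\sigma$ vanishes on an interval $[t_*,t_*+\delta)$. This contradicts the definition of $t_*$.
\end{proof}

\subsection{Determination of $\mathscr{A}$ and $\mathscr{B}$}
Take $\bullet=S$. Then $M(x_0)$ is a nonzero multiple of $E=e\otimes\omega+\omega\otimes e$ for some orthonormal vectors $e,\omega$. We have $\tr E=0$, $|E|^2=2$ and $E^2=e\otimes e+\omega\otimes\omega$, so Proposition \ref{pointwise} reads
\[
\delta\mathscr{A}(x_0)\,(e\otimes e+\omega\otimes\omega)+2\,\delta\mathscr{B}(x_0)\,I=0.
\]
Applying this matrix to $e\times\omega$ gives $\delta\mathscr{B}(x_0)=0$, and then $\delta\mathscr{A}(x_0)=0$.

\subsection{Determination of $\mathscr{C}$}
Take $\bullet=P$. Then $\tr M(x_0)\neq0$, and Proposition \ref{pointwise} now reads $\delta\mathscr{C}(x_0)(\tr M(x_0))^2I=0$. Hence $\delta\mathscr{C}(x_0)=0$. Boundary points follow by continuity, and Theorem \ref{main} is proved.

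\begin{proof}[Proof of Theorem \ref{UZ}]
By Section \ref{linearization}, $\Lambda$ determines $\Lambda^{lin}$, and hence $\lambda,\mu,\rho$ by hypothesis. A geodesic through $x\in\Omega$ stays in $\Omega$ for time at least $d_\bullet(x,\partial\Omega)$ in each direction, so $2d_\bullet(x,\partial\Omega)\le\diam_\bullet(\Omega)$. Thus \eqref{time} holds throughout $\overline\Omega$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
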